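\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SW}{\mathrm{SW}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Price of Competitive Information Disclosure\\ Is at Most Three: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Candidates who compete for a few positions often control the evidence on which they are judged. Banerjee, Munagala, Shen, and Wang studied this situation as a Bayesian persuasion game, in which agents with independent qualities commit to signaling schemes and a principal selects the $k$ agents who look best. They proved that the price of anarchy is at most $11+5\sqrt5\approx 22.18$ for arbitrary priors and heterogeneous monotone utilities. We give a short, elementary proof of their theorem. The proof lowers the constant to $3$ and does not require the utilities to be monotone. It rests on a deviation that does not reduce the agent's chance of selection at any quality.
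\end{abstract}

\section{Introduction}

A committee that funds a few projects usually sees only the tests that the applicants chose to run. Each applicant designs her test in order to be funded, so the committee may learn much less than it would like. Competition pushes the other way, since an applicant who reveals little can be overtaken by one who reveals more. The following instance, taken from \citet*{BMSW}, shows how much is at stake.

\begin{example}\label{eg:intro}
A principal picks one of $N\ge2$ agents. Independently, each agent has quality $1$ with probability $1/N$ and quality $0$ otherwise. If everyone stays silent, each agent wins with probability $1/N$, and the winner has expected quality $1/N$. A principal who saw the qualities would obtain at least $1-1/e$.
\end{example}

\paragraph{Ruling out bad equilibria.} To show that such an outcome is not an equilibrium, one must find an agent who gains by disclosing differently. The obstacle is that her utility for being selected depends on her quality, in a way that need not resemble the principal's objective. A deviation that wins more often at some qualities and less often at others is therefore hard to evaluate. In the example, this trade-off can be avoided.

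\begin{example}[continued from Example~\ref{eg:intro}]\label{eg:deviation}
Let one agent commit to sending a signal $s^*$ with probability $1$ when her quality is $1$, and with probability $1/N$ when it is $0$. Her expected quality given $s^*$ is $N/(2N-1)>1/N$, so $s^*$ beats all of her silent rivals. At quality $0$ she still wins with probability $1/N$, and at quality $1$ she now always wins. She gains however she weighs these two cases, as long as she values the second at all.
\end{example}

We show that a deviation of this kind suffices to analyze the general game.

\subsection{Summary of Results}

The main theorem of \citet[Theorem~5.1]{BMSW} bounds the price of anarchy (PoA) by $11+5\sqrt5$, for any number $k$ of selected agents, any independent priors, and any positive, weakly increasing utility functions. Our Theorem~\ref{thm:main} proves a bound of $3$ in the same model, and so implies their theorem. It also improves the bound of $4$ that they obtain for identical priors, constant utilities, and $k=1$.

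\paragraph{Remarks.} First, the proof uses neither monotonicity nor continuity of the utilities. It needs only that selection never hurts an agent, and that it benefits her when her quality is positive. Second, point masses and ties need no separate treatment. Finally, the theorem concerns every equilibrium but, like the original, does not assert that one exists.

\paragraph{Techniques.} From \citet[Section~5.3]{BMSW} we keep one plan: separate an agent's signals by their winning probability, collect mass from the weak ones into a new signal $s^*$, and compare $s^*$ with an order statistic of the posterior means. Their $s^*$ collects the mass in a top quantile of the prior. This can cost the agent wins at lower qualities, so they must find an agent for whom the gains outweigh the losses. Their proof uses personalized quantile cuts, two classifications of the agents, two cases, and four tuned parameters, over seven lemmas.

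We change what goes into $s^*$. As in Example~\ref{eg:deviation}, low qualities enter it at a rate that preserves their old winning probability. There are then no losses to outweigh, and the equilibrium condition gives one inequality that holds for \emph{every} agent. We sum this inequality over the agents and average it over a threshold. The quantile cuts, classifications, cases, and tuned parameters are not needed.

\subsection{Related Work}

\paragraph{Competitive Bayesian persuasion.} Persuasion through commitment to a signaling scheme is due to \citet{KG}. For competing agents with constant utilities, equilibria are studied by \citet{AuKawai} under identical priors and by \citet{Du} under non-identical ones. The closest work to ours is that of \citet{BMSW}, whose proof is, to our knowledge, the only earlier one of a constant PoA in the general model. They also give instances whose PoA approaches $2$, so the worst-case PoA lies between $2$ and $3$.

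\paragraph{Thresholds in prophet inequalities and auctions.} Bounding an optimum by a threshold plus the total surplus above it is a standard step in prophet inequalities \citep{SC}. \citet{Tang} use it for strategic senders, who pool their top values to clear a threshold announced by the receiver. Drawing the threshold from the distribution of an order statistic is also a known idea. It underlies the single-sample prophet inequality of \citet{RWW}, which \citet{Zhang} analyzes by averaging a threshold--surplus decomposition. Similarly, \citet{FFGL} bound the PoA of auctions with bids drawn from the equilibrium price distribution. We borrow these ideas, but our proof does not invoke any of these results.

\section{Preliminaries}

We use the model of \citet{BMSW}, with weaker assumptions on the utilities. There are $N$ agents, and a principal selects $k$ of them, where $1\le k\le N$. We write $x^+=\max\{x,0\}$, and $\one_A$ or $\one[A]$ for the indicator of an event $A$.

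\subsection{Values and Signaling Schemes}

Agent $i$ has a quality, or \emph{value}, $v_i\in[0,1]$ drawn from a commonly known prior. Before seeing it, she publicly commits to a \emph{signaling scheme}, which is a probability kernel from $[0,1]$ to a measurable signal space of her choice. She then sends a signal $\sigma_i$ drawn from this kernel at $v_i$. The pairs $(v_i,\sigma_i)$ are independent across agents.

The principal computes the posterior means $e_i=\E[v_i\mid\sigma_i]$ and selects the $k$ agents for whom they are largest, with ties broken uniformly at random. Let $\rho_i$ be the probability that $i$ is selected given all the signals, so that $\sum_i\rho_i=k$.

\subsection{Utilities and Social Welfare}

Agent $i$ receives $u_i(v_i)$ if she is selected and $0$ otherwise. We assume only that $u_i$ is bounded and measurable, with
\begin{equation}\label{eq:positive}
u_i(0)\ge0 \qquad\text{and}\qquad u_i(v)>0 \ \text{ for } v>0 .
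\end{equation}
Every utility function allowed by \citet{BMSW} has these properties. The \emph{social welfare} of a profile of schemes and the \emph{first-best welfare} are
\[
\SW=\E\Big[\sum_i\rho_i e_i\Big]
\qquad\text{and}\qquad
\SW^{\max}=\E\Big[\max_{|S|=k}\sum_{i\in S}v_i\Big].
\]

Call $w_i=\E[\rho_i\mid\sigma_i]$ the \emph{winning probability} of agent $i$'s signal. The other signals are independent of $(v_i,\sigma_i)$, so we also have $w_i=\E[\rho_i\mid v_i,\sigma_i]$. Her expected utility is therefore $\E[w_i\,u_i(v_i)]$. Conditioning on $\sigma_i$ gives
\begin{equation}\label{eq:sw}
\SW=\sum_i\E[w_ie_i]=\sum_i\E[w_iv_i].
\end{equation}

\subsection{Equilibria and the Price of Anarchy}

\begin{definition}
A profile of signaling schemes is a \emph{Nash equilibrium} if no agent can raise her expected utility by changing only her own scheme. For an instance that has an equilibrium, the \emph{price of anarchy} is the supremum of $\SW^{\max}/\SW$ over its equilibria.
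\end{definition}

\section{An Upper Bound of 3 on PoA}

\begin{theorem}\label{thm:main}
For any $k$, any independent priors, and any utilities satisfying \eqref{eq:positive}, every Nash equilibrium has $\SW^{\max}\le3\cdot\SW$.
\end{theorem}

Fix an equilibrium, to which $\sigma_i$, $e_i$, $\rho_i$, and $w_i$ refer from now on. Let $M$ be the $k$-th largest of $e_1,\dots,e_N$, and let $H(t)=\Pr[M\le t]$. We first bound $\SW^{\max}$ using a fixed threshold $t$, and then draw $t$ from $H$.

\subsection{Weak Signals}

Fix $t\ge0$ with $p=H(t)>0$. Call a signal \emph{weak} if its winning probability is less than $p$, and let $L_i=\{w_i<p\}$ be the event that agent $i$ sends a weak signal.

\begin{lemma}\label{lem:weak}
Whichever scheme agent $i$ uses against the others' equilibrium schemes, a signal with posterior mean above $t$ wins with probability at least $p$. Moreover,
\[
\sum_i\E[w_i\one_{L_i}]\le kp .
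\]
\end{lemma}

\begin{proof}
Consider the event that at most $k-1$ agents other than $i$ have posterior mean above $t$. It contains $\{M\le t\}$, so it has probability at least $p$, and it depends only on the other agents' signals. On this event, any signal of $i$ with posterior mean above $t$ wins. This proves the first claim.

In particular, $e_i\le t$ on $L_i$. So if an agent $i$ is selected with a weak signal, then $M\le e_i\le t$. Hence $\sum_i\rho_i\one_{L_i}\le k\cdot\one[M\le t]$, and taking expectations proves the second claim.
\end{proof}

\subsection{The Deviation Signal \texorpdfstring{$s^*$}{s*}}

The next lemma says that weak signals cannot hide much value above $t$. It is our only use of the equilibrium condition.

\begin{lemma}\label{lem:deviation}
Every agent $i$ satisfies
\[
\E[(v_i-t)^+\one_{L_i}]\le\frac tp\cdot\E[w_i\one_{L_i}].
\]
\end{lemma}

\begin{proof}
Suppose the inequality fails for $i$. Then the event $L_i\cap\{v_i>t\}$ has positive probability. Define a random variable $y\in[0,1]$ by
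\[
y=\begin{cases}
1 & \text{on } L_i\cap\{v_i>t\},\\
w_i/p & \text{on } L_i\cap\{v_i\le t\},\\
0 & \text{outside } L_i .
\end{cases}
\]
Let agent $i$ deviate as follows, using two new signals $s^*$ and $\bot$. She draws $\sigma_i$ as before, and sends it if it is not weak. If it is weak, she sends $s^*$ with probability $y$ and $\bot$ otherwise.

Since $v_i\ge0$ and $t\ge0$, our supposition gives
\[
\E[(v_i-t)\,y]\ \ge\ \E[(v_i-t)^+\one_{L_i}]-\frac tp\cdot\E[w_i\one_{L_i}]\ >\ 0 .
\]
Thus $s^*$ is sent with probability $\E[y]>0$, and its posterior mean $\E[v_iy]/\E[y]$ is above $t$. By Lemma~\ref{lem:weak}, it wins with probability at least $p$.

The signals that are not weak are sent in exactly the same circumstances as before. They keep their posterior means and yield the same utility. The signal $\bot$ yields non-negative utility. So the agent's gain from deviating is at least
\[
\E\big[(py-w_i)\,u_i(v_i)\,\one_{L_i}\big]
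=\E\big[(p-w_i)\,u_i(v_i)\,\one_{L_i\cap\{v_i>t\}}\big].
\]
On $L_i\cap\{v_i>t\}$ we have $w_i<p$ and, by \eqref{eq:positive}, $u_i(v_i)>0$. The gain is therefore positive, which is impossible in an equilibrium.
\end{proof}

\subsection{Averaging over the Threshold}

\begin{proof}[Completing the proof of Theorem~\ref{thm:main}]
For every agent $i$,
\[
v_i\le t+(v_i-t)^+\one_{L_i}+v_i\,\one[w_i\ge p].
\]
Sum this over the $k$ agents with the highest values. The last two terms are non-negative, so we may extend their sums to all agents. By Lemmas~\ref{lem:deviation} and~\ref{lem:weak}, the middle terms have total expectation at most $(t/p)\cdot kp=kt$. Hence, for every $t\ge0$ with $H(t)>0$,
\begin{equation}\label{eq:threshold}
\SW^{\max}\le 2kt+\sum_i\E\big[v_i\,\one[H(t)\le w_i]\big].
\end{equation}

Now let $T$ have the same distribution as $M$ and be independent of all values and signals. As for any random variable and its distribution function,
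\begin{equation}\label{eq:cdf}
\Pr[H(T)\le x]\le x\qquad\text{for all } x\in[0,1].
\end{equation}
(The set $\{t:H(t)\le x\}$ is an increasing union of half-lines $(-\infty,t_n]$, each of probability $H(t_n)\le x$.) Taking $x=0$ shows that $H(T)>0$ almost surely, so we may average \eqref{eq:threshold} over $t=T$. Applying \eqref{eq:cdf} with $x=w_i$, conditionally on $(v_i,\sigma_i)$, gives
\[
\SW^{\max}\le 2k\,\E[M]+\sum_i\E[v_iw_i].
\]
The sum equals $\SW$ by \eqref{eq:sw}. Also $k\,\E[M]\le\SW$, because each of the $k$ selected agents has posterior mean at least $M$. Therefore $\SW^{\max}\le3\cdot\SW$.
\end{proof}

\section{Open Questions}

A gap remains between Theorem~\ref{thm:main} and the lower bound of $2$ of \citet[Theorem~3.1]{BMSW}. We do not know the exact constant, or whether it changes when the utilities are required to be monotone. \citet{BMSW} also analyze a discretized and a noisy variant of the game, which we have not treated. In the first, the probability $w_i/p$ may not be available to the agent. In the second, a higher posterior mean need not beat a lower one. Does a bound close to $3$ hold in these games when the discretization is fine or the noise is small?

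\end{document}
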